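\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{exs}[equation]{Examples}
\newtheorem{prob}[equation]{Remaining problems}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\es}{\mathfrak s}
\newcommand{\te}{\mathfrak t}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\So}{\mathfrak{so}}
\newcommand{\Sym}{\mathfrak{sp}}
\newcommand{\eb}{\mathbf e}
\newcommand{\hb}{\mathbf h}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\reb}[1]{\textbf{(\ref{#1})}}
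\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Par}{par}

\begin{document}

\noindent{\Large\bf Nilpotent pairs beyond the wonderful ones:\\[.6ex]
conjugacy, finiteness, and fractional eigenvalues}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Nilpotent pairs in a semisimple Lie algebra $\g$ were introduced by V.~Ginzburg \cite{Gi}, who noticed that they may form infinitely many orbits under the adjoint group $G$. In \cite{Pa}, D.~Panyushev attached to each nilpotent pair $\eb=(e_1,e_2)$ a characteristic $\hb=(h_1,h_2)$ and showed that there are finitely many characteristics up to conjugacy. His main theorem says that on the class of {\sl wonderful\/} pairs the characteristic is a complete invariant, so that this class consists of finitely many orbits. Later work deals with principal, almost principal and distinguished pairs \cite{EP}, \cite{Yu}, and with the representation type of graded commuting operators of a prescribed shape \cite{EH}, \cite{Bo}. Here we consider arbitrary nilpotent pairs and determine how far Panyushev's theorem extends.

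In section 1, we measure the failure to be wonderful by a non-negative integer, the {\sl defect}. Pairs of defect $k$ depend on at most $k$ parameters, and for each characteristic at most one family attains this bound \reb{moduli}. The case $k=0$ is Panyushev's theorem. We also obtain conjugacy and finiteness for strictly larger classes of pairs. Examples in section 2 show that the bound is attained for every $k$ \reb{examples}.

Section 2 goes on to classify the pairs of small size. With its help, we find in section 3 all the algebras in which no hypothesis on the pairs is needed \reb{main}:
\begin{quote}\sl
The characteristic is a complete invariant of all nilpotent pairs in $\g$ if and only if these pairs form finitely many orbits, and this happens if and only if $\g$ contains neither $\So_8$ nor $\Sym_{10}$.
\end{quote}
The finiteness question is also settled for nilpotent tuples of any length \reb{tuples}.

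Section 4 sharpens the finiteness theorem for characteristics. We describe, in every $\g$, the elements that occur as a member $h_i$ of a characteristic \reb{members}. For each $h_i$, this answers the question about fractional eigenvalues raised in \cite{Pa}. Every eigenvalue already occurs for a wonderful pair, and the optimal bounds for the denominators follow \reb{denom}. For instance, the bound is about $n^2/4$ for $\Sl_n$ and equals $30$ for $\mathbf E_8$, whereas \cite[3.9]{Pa} gives an exponential bound and $256$. Finally, the number of orbits of characteristics, and of wonderful pairs, grows exponentially with the rank \reb{count}. A classification of the characteristics as {\sl pairs\/} $(h_1,h_2)$ in arbitrary $\g$ is not obtained.

Our examples contradict some auxiliary statements of \cite{Pa}; these are pointed out after \ref{examples}. The only results of that paper on which we rely are Theorems 1.4 and 1.6.

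We work over an algebraically closed field $\Bbbk$ of characteristic zero. Centralizers are denoted by $\z_\g(\cdot)$ and $Z_G(\cdot)$. We put $\PP=\{0,1,\dots\}$ and $\NN=\{1,2,\dots\}$. If $U$ is bi-graded and $I,J\subset\QQ$, then $U_{I,J}$ is the sum of all $U_{p,q}$ with $p\in I$, $q\in J$.

\section{The defect of a nilpotent pair}

A commuting pair $\eb=(e_1,e_2)$ in $\g$ is {\it nilpotent\/} if $(t_1e_1,t_2e_2)\in G{\cdot}\eb$ for all $t_1,t_2\in\Bbbk^*$. A {\it characteristic\/} of $\eb$ is a pair $\hb$ of commuting semisimple elements such that
\begin{equation}\label{char}
[h_i,e_j]=\delta_{ij}e_j,\qquad h_1,h_2\in\z_\g(\eb)^\perp=[\g,e_1]+[\g,e_2].
\end{equation}
By \cite[1.4, 1.6]{Pa}, a characteristic exists, has rational eigenvalues, and is unique up to $Z_G(\eb)$; and all characteristics form finitely many $G$-orbits. In particular, two pairs with characteristic $\hb$ are $G$-conjugate if and only if they are $Z_G(\hb)$-conjugate.

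By a {\it module\/} we mean a finite-dimensional $\QQ^2$-graded $\Bbbk[x,y]$-module, where $\deg x=(1,0)$ and $\deg y=(0,1)$. For example, $\g=\bigoplus\g_{p,q}$, graded by the eigenvalues of $\hb$, is a module with $x=\ad e_1$ and $y=\ad e_2$.

\begin{df}
The {\it defect\/} of a module $U$ is
\[
\delta(U)=\dim(\Ker x\cap\Ker y)_{\PP,\PP}-\dim U_{0,0}.
\]
The defect of $\eb$ is $\delta(\eb)=\dim\z_\g(\eb)_{\PP,\PP}-\dim\z_\g(\hb)$.
\end{df}

\begin{lem}\label{coker}
Put $K=\Ker x\subset U$. Then $\dim K_{\PP,q}\ge\dim U_{0,q}$ for all $q$, and
\[
\delta(U)=\dim\bigl(U_{\NN,0}/xU_{\PP,0}\bigr)+\dim\bigl(K_{\PP,\NN}/yK_{\PP,\PP}\bigr)\ge0.
\]
\end{lem}
\begin{proof}
For the map $x:U_{\PP,q}\to U_{\NN,q}$, the dimension of the kernel exceeds that of the cokernel by $\dim U_{0,q}$. For $y:K_{\PP,\PP}\to K_{\PP,\NN}$, the excess is $\dim K_{\PP,0}$. Combine the second statement with the first one for $q=0$.
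\end{proof}

Let $\h(i,j)=\g_{0,0}\cap\Ker x^{i+1}\cap\Ker y^{j+1}$. According to \cite[2.4]{Pa}, the pair $\eb$ is {\it wonderful\/} if $x^iy^j\h(i,j)=\z_\g(\eb)_{i,j}$ for all $i,j\in\PP$.

\begin{lem}\label{wond}
{\sf 1.} A nilpotent pair is wonderful if and only if its defect is zero.

{\sf 2.} Let $\eb$ be a nilpotent pair in a semisimple subalgebra $\es\subset\g$. Then a characteristic of $\eb$ in $\es$ is a characteristic in $\g$, and the defect in $\es$ does not exceed the defect in $\g$.
\end{lem}
\begin{proof}
1. The map $x^iy^j$ kills $\h(i-1,j)$ and $\h(i,j-1)$, whose intersection is $\h(i-1,j-1)$. Hence $\sum_{i,j}\dim x^iy^j\h(i,j)\le\dim\g_{0,0}$, and a wonderful pair has defect $0$.

Conversely, let $\delta(\eb)=0$, so that both cokernels in Lemma \ref{coker} vanish. Fix $j$ and put $F=K_{\PP,0}\cap\Ker y^{j+1}$. Then $y^jF=\z_\g(\eb)_{\PP,j}$ and
\begin{align*}
\dim F&=\dim\g_{0,0}-\dim K_{\PP,j+1}\le\dim\g_{0,0}-\dim\g_{0,j+1}\\
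&\le\dim(\g_{0,0}\cap\Ker y^{j+1})=\textstyle\sum_i\dim x^i\h(i,j).
\end{align*}
Since $F$ contains $\bigoplus_i x^i\h(i,j)$, the two spaces coincide. Now apply $y^j$.

2. The first claim is clear from \eqref{char}. For the second, write $\g=\es\oplus\mathfrak m$ with an $\es$-stable $\mathfrak m$ and use $\delta(\mathfrak m)\ge0$.
\end{proof}

The lowest components of the two cokernels have dimensions
\[
a(\eb)=\dim\g_{1,0}/[\g_{0,0},e_1],\qquad
b(\eb)=\dim\z_\g(e_1)_{0,1}/[\z_\g(e_1)_{0,0},e_2].
\]
Thus $a(\eb)+b(\eb)\le\delta(\eb)$. Fix a characteristic $\hb$ and put $H=Z_G(\hb)$. All pairs with this characteristic lie in the $H$-variety
\[
\mathcal C=\{(e_1,e_2)\in\g_{1,0}\times\g_{0,1}\mid[e_1,e_2]=0\}.
\]
We regard $a,b,\delta$ as functions on $\mathcal C$, using the grading by $\hb$. For an irreducible $H$-variety $X$, the {\it number of parameters\/} $\Par X$ is the codimension of a generic orbit.

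\begin{thm}\label{moduli}
{\sf 1.} Two nilpotent pairs with the same characteristic and with $a=b=0$ are conjugate.

{\sf 2.} The nilpotent pairs with $b=0$ form finitely many $G$-orbits.

{\sf 3.} Let $X\subset\mathcal C$ be irreducible, locally closed and $H$-stable, and suppose $\delta\le k$ on $X$. Then $\Par X\le k$. If equality holds, then $X$ has the same closure as the irreducible set $\{\eb\in\mathcal C\mid a(\eb)=0\}$.
\end{thm}
\begin{proof}
We apply the two-step argument of \cite[2.9]{Pa} over each orbit of $e_1$. The algebra $\g_{\ZZ,0}$ is reductive and $\ZZ$-graded, so $H$ has finitely many orbits $\mathcal O$ in $\g_{1,0}$ \cite{Vi}. The set $\mathcal C_{\mathcal O}=\{\eb\in\mathcal C\mid e_1\in\mathcal O\}$ is a vector bundle over $\mathcal O$ with fibre $\z_\g(e_1)_{0,1}$. It is irreducible, since $H$ is connected. For $\eb\in\mathcal C_{\mathcal O}$ we have
\[
\dim H{\cdot}\eb=\dim\mathcal O+\dim[\z_\g(e_1)_{0,0},e_2]=\dim\mathcal C_{\mathcal O}-b(\eb).
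\]
So $\mathcal C_{\mathcal O}$ contains at most one orbit with $b=0$. The condition $a=0$ means that $\mathcal O$ is the open orbit in $\g_{1,0}$. This proves 1 and 2.

Choose $\mathcal O$ so that $X\cap\mathcal C_{\mathcal O}$ is dense in $X$. For generic $\eb\in X$,
\[
\Par X=b(\eb)-(\dim\mathcal C_{\mathcal O}-\dim X)\le k-a(\eb)-(\dim\mathcal C_{\mathcal O}-\dim X).
\]
Both subtracted terms are non-negative, and 3 follows.
\end{proof}

\section{Nilpotent pairs of matrices}

The {\it cells\/} of a module $M$ are the degrees $c$ with $M_c\ne0$. We call $M$ {\it thin\/} if $\dim M_c\le1$ for all $c$, and {\it centred\/} if $\sum_c(\dim M_c)\,c=0$. A module can be shifted, dualized (which negates the degrees), and transposed (which interchanges $x$ and $y$). The cells of an indecomposable $M$ form a connected subset of one coset of $\ZZ^2$. If $M$ is also centred, the order of this coset in $\QQ^2/\ZZ^2$ divides $\dim M$. We write $M_{\ge c}$ for the sum of the components with degree in $c+\PP^2$.

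A centred module $M$ gives a nilpotent pair $\eb=(x,y)$ in $\Sl(M)$, and its grading gives a semisimple pair $\hb$. Every nilpotent pair with a characteristic arises in this way.

\begin{lem}\label{centred}
The pair $\hb$ is a characteristic of $\eb$ if and only if all indecomposable summands of $M$ are centred.
\end{lem}
\begin{proof}
The condition is that $\operatorname{tr}(h_i\varphi)=0$ for every endomorphism $\varphi$ of degree $(0,0)$. Decompose $M$ into indecomposables. Only the diagonal blocks of $\varphi$ contribute to the trace. Each is the sum of an arbitrary scalar and a nilpotent operator commuting with $h_i$.
\end{proof}

Put
\[
\delta(M,N)=\dim\Hom_{\Bbbk[x,y]}(M,N)_{\PP,\PP}-\textstyle\sum_c\dim M_c\dim N_c .
\]
This is the defect of the module $\Hom_\Bbbk(M,N)$. It is therefore non-negative, additive in each argument, and equal to $\delta(N^*,M^*)$. If $\hb$ is a characteristic, then $\delta(\eb)=\delta(M,M)$.

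A {\it skew diagram\/} is a finite connected subset of a coset of $\ZZ^2$ which contains, together with any $c$ and $c'\in c+\PP^2$, the whole rectangle between them. We identify it with the thin indecomposable module in which $x$ and $y$ move the cells one step to the right and one step up. It is a {\it ribbon\/} if it contains no $2\times2$ square.

\begin{exs}\label{examples}
In each case, the grading is to be shifted so that the module becomes centred.

{\sf 1.} {\sl The bound in \ref{moduli}(3) is attained for every $k$.} Let $m=k+3$, and let $L_0,\dots,L_{m-1}$ be distinct lines in a plane $W$. Let $M$ be the quotient of $W\otimes\Bbbk[x,y]$ whose component of degree $(p,q)\in\PP^2$ is $W$ for $p+q<m-1$, is $W/L_p$ for $p+q=m-1$, and is zero otherwise. Endomorphisms of degree $(0,0)$ preserve all $L_p$, so they are scalars, and $M$ is indecomposable. Endomorphisms of any other degree $(p,q)$ correspond to arbitrary linear maps $W\to M_{p,q}$. With $t=m(m-1)/2$, we get
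\[
\delta(M,M)=\bigl(1+4(t-1)+2m\bigr)-(4t+m)=k.
\]
The isomorphism classes correspond to the $PGL(W)$-orbits of $(L_0,\dots,L_{m-1})$, which depend on $k$ parameters. By \ref{moduli}(3), the generic member has $a=0$. So the condition $b=0$ cannot be dropped from \ref{moduli}(1).

{\sf 2.} {\sl It is not enough that one of two pairs be wonderful, or even principal.} The Young diagram with rows $(9,3,3,1,1,1,1,1,1)$ and first cell $(0,0)$ defines a principal pair in $\Sl_{21}$ \cite{Gi}. Its barycentre is the removable cell $(2,2)$. By Lemma \ref{centred}, the direct sum of this cell and the remaining diagram is a non-conjugate pair with the same characteristic. The latter pair has $b=0$, so the condition $a=0$ cannot be dropped either.

{\sf 3.} {\sl There are non-wonderful pairs with $a=b=0$.} Let $[i,j]_q$ be the row of cells $(i,q),\dots,(j,q)$, regarded as a $\Bbbk[x]$-module, and let $M$ be the sum of the five rows in the diagram
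\[
[1,1]_2\longleftarrow[1,4]_1\longleftarrow[3,4]_0\longrightarrow[3,3]_1\longrightarrow[3,3]_2 .
\]
The $\Bbbk[x]$-endomorphisms of degree $(0,0)$ are spanned by the five projections, and those of degree $(0,1)$ by the four arrows. Let $y$ be the sum of the arrows. Then $M$ is indecomposable and $b=0$. Since $\dim\mathfrak{gl}(M)_{0,0}=11$ and $\dim\mathfrak{gl}(M)_{1,0}=6=11-5$, we also have $a=0$. But the matrix unit taking the cell $(1,2)$ to $(3,2)$ is not in the image of $\ad e_1$. By Lemma \ref{coker}, this pair in $\Sl_9$ has positive defect.
\end{exs}

\noindent{\bf Remark.} For $k=1$, the first example gives infinitely many orbits in $\Sl_{16}$ with $\dim\z_\g(\eb)=\dim\z_\g(\hb)+1$ and $\z_\g(\eb)=\z_\g(\eb)_{\PP,\PP}$. Thus an almost even pair need not be wonderful, contrary to \cite[3.6]{Pa}. One implication in each of \cite[2.14, 3.3(1)]{Pa} fails for the same pairs. In the third example, $\z_\g(h_2)$ has an ideal $\Sl_2$ whose roots take the values $\pm2$ on $h_1$, contrary to \cite[1.7(ii)]{Pa}. A bound for the labels that holds for all pairs is given in \ref{labels}.
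\medskip

We turn to modules of small dimension. A homogeneous basis is {\it monomial\/} if the matrices of $x$ and $y$ have at most one non-zero entry in each row and column. For thin modules, the next lemma is due to Ginzburg \cite[sect.\,5]{Gi}.

\begin{lem}\label{monom}
An indecomposable module with a monomial basis is a skew diagram.
\end{lem}
\begin{proof}
The non-zero entries define a connected graph on the basis, and a path in it is recorded by a word in $x^{\pm1},y^{\pm1}$. We may cancel adjacent inverse letters, interchange adjacent $x$ and $y$, and interchange adjacent $x^{-1}$ and $y^{-1}$. These moves preserve the endpoints of the path and the product of the entries along it, where entries traversed backwards are inverted.

Suppose a word contains two mutually inverse letters, and take such a pair at minimal distance, say $x$ and $x^{-1}$. Between them stands a power of $y$. One of the two letters can be moved through this power and cancelled. Hence every path reduces to one without mutually inverse letters.

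In particular, a path between vectors of equal degree reduces to the empty path. So the module is thin, and all entries can be scaled to $1$. A path from $c$ to $c'\in c+\PP^2$ reduces to a word in $x,y$, whose rearrangements cover all cells and edges of the rectangle between $c$ and $c'$.
\end{proof}

We use three known facts.
\begin{itemize}
\item[(A)] If $M$ is indecomposable and $xy=0$ on $M$, then $M$ is a ribbon. This is the classification of modules over string algebras \cite[\S3]{BR}, applied to the grid with relations $xy=yx=0$. There are no bands, because $p-q$ is strictly monotone along a string.
\item[(B)] There are 29 indecomposable modules with cells in a given rectangle with two rows and three columns. The only ones that are not thin are two modules with dimension vectors $\left(\begin{smallmatrix}1&2&1\\0&1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1&0\\1&2&1\end{smallmatrix}\right)$ \cite[Theorem 3 and Appendix A]{EH}.
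\item[(C)] If $M$ is a skew diagram, then $\delta(M,M)=0$ \cite[2.9, 3.2]{Yu}.
\end{itemize}

Let $E$ be the module generated by $u$ of degree $(-1,0)$ and $v$ of degree $(0,-1)$, with basis $u,\,v,\,xu,\,yv,\,xv,\,x^2u=xyv$. It has the first dimension vector in (B). We call a module {\it symplectic\/} if it has a symplectic form for which $x,y$ are skew and $M_c\perp M_{c'}$ unless $c+c'=0$.

\begin{prop}\label{small}
Let $M$ be indecomposable and not thin.

{\sf 1.} Suppose $\dim M\le7$. Up to shift, duality and transposition, $M$ is either $E$, or $E$ with one more cell
\[
c\in\{(-2,0),\ (-1,1),\ (0,1),\ (2,-1),\ (1,-2)\}
\]
attached by a non-zero map. In all cases $\delta(M,M)=0$.

{\sf 2.} If $\dim M=8$, then $M$ is not symplectic.
\end{prop}
\begin{proof}
1. By (A), the cells include a $2\times2$ square. If there are at most five cells, then (B) applies to $M$ or its transpose. So in every case one component, say $W=M_{0,0}$, has dimension 2 and the others have dimension at most 1.

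Consider the two couples of subspaces $(\Ima y,\Ker x)$ and $(\Ima x,\Ker y)$ in $W$. A line is {\it marked\/} if it is one of these four subspaces. If at most two lines are marked, then a basis of $W$ adapted to them extends to a monomial basis, against Lemma \ref{monom}. So some couple consists of two distinct lines, and the other couple contains a third line. Transposition interchanges the couples, and its composite with duality interchanges the members of each couple. We may therefore assume that $\Ima y$, $\Ker x$, $\Ima x$ are distinct lines. This yields vectors $u,v$ as in $E$.

If $\dim M=7$, the remaining cell $c$ is one of the nine neighbours of the cells of $E$. If $c$ is $(1,1)$, $(2,0)$ or $(0,-2)$, then $xy=yx$ forces the attaching map to vanish. If $c=(-1,-1)$, then $xyM_c\subset\Bbbk xu\cap\Bbbk yv=0$, and both attaching maps vanish. This leaves the five cells listed.

We must show that $\dim\End(M)_{\PP,\PP}$ is at most $\sum(\dim M_c)^2$, which is $8$ for $E$ and $9$ otherwise. An element $\varphi$ of this space sends a generator of degree $d$ into $M_{\ge d}$. Except for $c=(1,-2)$, there are two generators: $u$ and $v$, with $u$ replaced by its preimage if $c=(-2,0)$. The possible images form a space of dimension $9$ for $E$, of dimension $10$ for $c=(-2,0),(-1,1),(2,-1)$, and of dimension $11$ for $c=(0,1)$. The relation $x^2u=xyv$ imposes one condition on the part of $\varphi$ of degree $(0,0)$. For $c=(0,1)$, the relation $yu=0$ imposes another in degree $(1,0)$.

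If $c=(1,-2)$, there is a third generator $w$, with $yw=xv$. As for $E$, the pair $(\varphi(u),\varphi(v))$ lies in a space of dimension $8$. It determines $\varphi(w)$ modulo the line $M_{\ge c}\cap\Ker y$, and the bound follows again.

2. Suppose $M$ is symplectic. Its set of cells is centrally symmetric and has at most 7 elements. By (A), $xyM_c\ne0$ for some $c$. Let $S$ be the square of cells with lower left corner $c$.

If $S=-S$, then $(w,w')\mapsto\langle w,xyw'\rangle$ is a non-zero alternating form on $M_c$, so $xy$ has rank at least 2 there. The four components over $S$ then exhaust $M$, against (B).

If $S\cup-S$ has six cells, it is a rectangle whose centre is not a cell. A further cell would come with its opposite, so there is none. This again contradicts (B).

If $S\cup-S$ has seven cells, then $W=M_{0,0}$ is the only component of dimension 2. In $W$ we have $\Ker x=(\Ima x)^\perp$ and $\Ker y=(\Ima y)^\perp$. Every line in $W$ is its own orthogonal complement, so at most two lines are marked, against Lemma \ref{monom}.
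\end{proof}

\begin{prop}\label{two}
Let $M,N$ be non-isomorphic centred indecomposable modules. Suppose that $\dim M+\dim N\le7$, or that $M\oplus N$ is symplectic of dimension $8$. Then $\delta(M,N)=\delta(N,M)=0$.
\end{prop}
\begin{proof}
We may assume that $\dim M\le\dim N$, and that $M,N$ lie in the same coset of $\ZZ^2$, since otherwise all terms of both defects vanish.

1. We first locate the barycentres of small diagrams placed in $\ZZ^2$. Traverse a ribbon with $n$ cells from its upper left end, and put $s_i=1$ or $0$ according as the $i$th step goes right or down. The ribbon is centrally symmetric if and only if $s_i=s_{n-i}$ for all $i$. Summing over its cells $(p,q)$, we get
\[
\textstyle\sum p\equiv\sum_i(n-i)s_i,\qquad\sum(p-q)\equiv n(n-1)/2\pmod n .
\]

(a) {\sl A diagram with at most six cells and barycentre in $\ZZ^2$ is a symmetric ribbon of odd size.} For a ribbon, the second congruence shows that $n$ is odd. The first gives $s_2-s_1\equiv0\pmod 3$ or $(s_4-s_1)+2(s_3-s_2)\equiv0\pmod 5$, whence symmetry. Now suppose the diagram contains $\{0,1\}^2$. It cannot be a rectangle, since one side would have length 2. One further cell gives $\sum(p-q)=\pm2$, and two at the same end give $\pm5$. Two at opposite ends give $\sum p\in\{2,3,4\}$. None of these sums is divisible by the number of cells.

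(b) {\sl A diagram with four cells and barycentre in $\frac12\ZZ^2$ is symmetric.} Indeed, it is the square or a ribbon with $3s_1+2s_2+s_3$ even.

(c) {\sl The two non-symmetric diagrams with three cells, when centred, lie in different cosets of order 3.} Indeed, they have $\sum p\equiv1$ and $\sum p\equiv-1$.

2. We claim that $M$ and $N$ are symmetric skew diagrams. Let $\dim M+\dim N\le7$. If $\dim M=1$, the coset is $\ZZ^2$. As the barycentre of $E$ is $(1/6,-1/3)$, the module $N$ is thin, and (a) applies. If $\dim M=2$, the coset has order 2, so $\dim N\in\{2,4\}$, and we use (b). If $\dim M=3$, then $\dim N=4$ is excluded by (a), because the coset would be $\ZZ^2$; so we use (c).

In the symplectic case, $M\simeq N^*$ would imply that both have dimension 4 and that the coset has order at most 2. Then (b) would give $M\simeq N$. So the off-diagonal blocks of the isomorphism $M\oplus N\to M^*\oplus N^*$ are non-invertible maps between indecomposables, and the diagonal blocks are invertible. Thus $M$ and $N$ are symplectic, of even dimension at most 6. No shift of $E$ is self-dual, so the claim holds here too.

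3. Now $\delta(M,N)=\delta(N,M)$ by self-duality. A symmetric diagram with at most three cells is a row or a column. If both diagrams have four cells, then up to transposition they are the row and the ribbon with steps $(0,1,0)$. So we may assume that $M$ is a row of length $k$, with left end $c$. Then $\dim\Hom(M,N)_{\PP,\PP}$ is the number $\nu$ of cells of $N_{\ge c}$ killed by $y$ and $x^k$. We must check that $\nu$ is the number of common cells of $M$ and $N$.

If $N$ is a rectangle of width $l$, both numbers are $\min(k,l)$. This covers $k=3$. If $k=4$, both are 2. If $k=1$, the ribbon $N$ passes straight through the origin, so $N_{\ge c}$ is a row or a column, and both are 1. Let $k=2$. If $N$ contains a square, it also contains the opposite square and is a rectangle. Otherwise $N$ is a ribbon whose middle step is $M$. Then $N_{\ge c}$ is either a row, or $M$ with a column above $c$. Both numbers are 2.
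\end{proof}

\section{Algebras with finitely many orbits}

A {\it nilpotent $n$-tuple\/} is a commuting tuple $(e_1,\dots,e_n)$ for which there are commuting semisimple $h_1,\dots,h_n$ with rational eigenvalues and $[h_i,e_j]=\delta_{ij}e_j$. For $n=2$ this is a nilpotent pair. Let $\eps_1,\dots,\eps_n$ be the standard basis of $\QQ^n$. The next lemma combines a count of equations with Richardson's tangent space argument \cite{Ri}.

\begin{lem}\label{infinite}
Let $\es\subset\g$ be a semisimple subalgebra, $\QQ^n$-graded by commuting semisimple elements $h_1,\dots,h_n\in\es$. Put
\[
d_0=\dim\es_0,\qquad d_1=\textstyle\sum_i\dim\es_{\eps_i},\qquad d_2=\sum_{i<j}\dim\es_{\eps_i+\eps_j}.
\]
If $d_1-d_2>d_0$, then $\g$ has infinitely many $G$-orbits of nilpotent $n$-tuples.
\end{lem}
\begin{proof}
The commuting tuples in $U=\prod_i\es_{\eps_i}$ are nilpotent, and they form a cone of dimension at least $d_1-d_2$. Let $\eb\in U$ and $z\in\g$ satisfy $([z,e_i])_i\in U$. Projecting $z$ to $\es$ along an $\es$-stable complement, and then to $\es_0$, does not change this tuple. So every tangent space of the intersection of $U$ with a $G$-orbit has dimension at most $d_0$. Finitely many such intersections cannot cover the cone.
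\end{proof}

The lemma applies to the four gradings below. Each is given by the degrees of a basis of the tautological representation $V$; in the third line these are taken up to a common shift. The numbers $d_i$ are read off from $\wedge^2V$, $S^2V$ or $\Sl(V)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c|c|c}
\es&n&\text{degrees in }V&d_1&d_2&d_0\\ \hline
\So_8&2&(0,0)\text{ twice},\ \pm(1,0),\ \pm(0,1),\ \pm(1,-1)&3+3&1&4\\
\Sym_{10}&2&\pm(\frac12,0)\text{ twice},\ \pm(\frac32,0),\ \pm(\frac12,-1),\ \pm(\frac32,-1)&6+3&1&7\\
\Sl_6&3&\eps_i,\ \ \eps_i+\eps_j\ (i<j)&2+2+2&0&5\\
\Sym_8&3&\pm\frac12\eps_1\text{ twice},\ \pm(\eps_2-\frac12\eps_1),\ \pm(\eps_3-\frac12\eps_1)&3+2+2&0&6
\end{array}
\]

\begin{thm}\label{main}
For a semisimple Lie algebra $\g$, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[\rm(i)] every nilpotent pair is wonderful;
\item[\rm(ii)] any two nilpotent pairs with the same characteristic are conjugate;
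\item[\rm(iii)] the nilpotent pairs form finitely many $G$-orbits;
\item[\rm(iv)] $\g$ has no subalgebra isomorphic to $\So_8$ or $\Sym_{10}$;
\item[\rm(v)] each simple ideal of $\g$ has type $\mathbf A_1,\dots,\mathbf A_6$, $\mathbf B_2$, $\mathbf B_3$, $\mathbf C_3$, $\mathbf C_4$ or $\mathbf G_2$.
\end{itemize}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) follows from \ref{moduli}(1), (ii)$\Rightarrow$(iii) from the finiteness theorem for characteristics, and (iii)$\Rightarrow$(iv) from the first two lines of the table.

(iv)$\Rightarrow$(v). The algebras $\mathbf A_r$ $(r\ge7)$, $\mathbf B_r$ and $\mathbf D_r$ $(r\ge4)$, $\mathbf E_r$ and $\mathbf F_4$ contain $\So_8$. The algebras $\mathbf C_r$ $(r\ge5)$ contain $\Sym_{10}$.

(v)$\Rightarrow$(i). The defect is additive over the simple ideals, and all the listed algebras except $\mathbf C_4$ embed in $\Sl_7$. By Lemma \ref{wond}, it suffices to prove $\delta(V,V)=0$, where $V$ is the tautological representation of $\Sl_7$ or $\Sym_8$, graded by a characteristic. Its indecomposable summands $M_i$ are centred by Lemma \ref{centred}. We have $\delta(M_i,M_i)=0$ by (C) and Proposition \ref{small}. If $M_i\not\simeq M_j$, then $\delta(M_i,M_j)=0$ by Proposition \ref{two}.
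\end{proof}

\begin{thm}\label{tuples}
Let $n\ge3$. The nilpotent $n$-tuples in $\g$ form finitely many $G$-orbits if and only if each simple ideal of $\g$ has rank at most $3$ or is isomorphic to $\Sl_5$.
\end{thm}
\begin{proof}
We may assume that $\g$ is simple. Every simple algebra not in the list contains $\So_8$, $\Sl_6$ or $\Sym_8$. As tuples can be extended by zeros, the table gives infinitely many orbits.

Let $\g$ have rank at most 3. Tuples with at most two non-zero entries are covered by Theorem \ref{main}. Otherwise the $h_i$ belonging to the non-zero entries, being linearly independent, form a basis of a Cartan subalgebra. These entries are then root vectors for linearly independent roots, which leaves finitely many orbits.

For $\Sl_5$, we need finitely many indecomposable $\ZZ^n$-graded modules of dimension at most 5, up to shift. There are finitely many possible sets of cells. A connected set of at most four cells is a Dynkin quiver or a commutative square, and so carries finitely many indecomposables, by Gabriel's theorem or (B). If there are five cells, the module is thin. Its graph has at most one cycle, a square, because the grid contains neither odd cycles nor $K_{2,3}$. By commutativity, all non-zero maps can be scaled to $1$.
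\end{proof}

\section{Members of characteristics and their eigenvalues}

Fix a Cartan subalgebra $\te\subset\g$ with root system $\Delta$, and let $\te_\QQ$ be the rational span of the coroots. We take all characteristics in $\te_\QQ$. Let $\Gamma$ be the set of roots whose root vectors occur in $e_1$ or $e_2$. The annihilator of $\Gamma$ in $\te$ centralizes $\eb$, so \eqref{char} gives
\begin{equation}\label{support}
h_1,h_2\in\langle\gamma^\vee\mid\gamma\in\Gamma\rangle,\qquad\gamma(\hb)\in\{(1,0),(0,1)\}\ \text{ for }\gamma\in\Gamma.
\end{equation}
The device of discarding a simple root, used in the next proof, goes back to \cite{Dy} and \cite[1.6]{Pa}.

\begin{prop}\label{labels}
{\sf 1.} Suppose $\xi\in\te_\QQ$ lies in the span of the coroots $\gamma^\vee$ with $|\gamma(\xi)|\le1$. If $\xi$ is dominant for a set of simple roots $\Pi$, then $0\le\alpha(\xi)\le1$ for all $\alpha\in\Pi$.

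{\sf 2.} This applies to $\xi=sh_1+th_2$, for every characteristic $\hb$ and all rational $s,t\in[-1,1]$. In particular, if $\g$ is simple with Coxeter number $\kappa$, then $|p|+|q|\le\kappa-1$ for every eigenvalue $(p,q)$ of $\hb$.
\end{prop}
\begin{proof}
If $\alpha(\xi)>1$, then no root $\gamma$ with $|\gamma(\xi)|\le1$ involves $\alpha$. Hence the fundamental weight $\varpi_\alpha$ vanishes on $\xi$. This is impossible, since $\varpi_\alpha$ is a non-negative combination of simple roots in which $\alpha$ has a positive coefficient. Part 2 follows from \eqref{support}; for its last claim take $s,t=\pm1$ and recall that the highest root has height $\kappa-1$.
\end{proof}

For $I\subset\Pi$, define $\eb_I$ and $\hb_I$ in terms of root vectors and fundamental coweights by
\[
e_1=\sum_{\alpha\in I}e_\alpha,\quad e_2=\sum_{\alpha\in\Pi\setminus I}e_{-\alpha},\qquad
h_1=\sum_{\alpha\in I}\varpi_\alpha^\vee,\quad h_2=-\sum_{\alpha\in\Pi\setminus I}\varpi_\alpha^\vee .
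\]
In $\Sl_n$ these pairs are the ribbons. For simple $\g$, they all attain the bound $\kappa-1$.

\begin{lem}\label{ribbon}
The pair $\eb_I$ is wonderful, with characteristic $\hb_I$. Distinct subsets $I$ give non-conjugate pairs.
\end{lem}
\begin{proof}
A difference of simple roots is not a root, so $[e_1,e_2]=0$. The element $h_1-h_2=\rho^\vee$ is regular, so $\g_{0,0}=\te$ and $\z_\g(\eb)_{0,0}=0$. Hence $\hb_I$ is a characteristic.

No root is positive on both $h_1$ and $h_2$. Thus $\g_{\NN,0}$ commutes with $e_2$, and $\z_\g(\eb)_{\NN,0}$ is the centralizer of the regular nilpotent element $e_1$ in the semisimple algebra with simple roots $I$. Its dimension is $|I|$ \cite{Ko}. Likewise $\dim\z_\g(\eb)_{0,\NN}=|\Pi\setminus I|$, and so $\delta(\eb_I)=0$.

An element of $G$ taking $\hb_I$ to $\hb_J$ fixes $\rho^\vee$. It therefore centralizes $\te$, and $I=J$.
\end{proof}

For $\xi\in\te_\QQ$, let $\es_\xi$ be the semisimple subalgebra with root system $\{\gamma\in\Delta\mid\gamma(\xi)\in\ZZ\}$.

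\begin{thm}\label{members}
For $\xi\in\te_\QQ$, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[\rm(i)] $\xi$ is a member of a characteristic of a nilpotent pair;
\item[\rm(ii)] $\xi$ lies in the span of the coroots $\gamma^\vee$ with $\gamma(\xi)\in\{0,1\}$;
\item[\rm(iii)] $\xi$ is a sum of distinct fundamental coweights of $\es_\xi$, for some choice of simple roots of $\es_\xi$;
\item[\rm(iv)] $\xi$ is a member of a characteristic of a wonderful pair.
\end{itemize}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) is contained in \eqref{support}, and (iv)$\Rightarrow$(i) is trivial.

(ii)$\Rightarrow$(iii). We have $\xi\in\es_\xi$. Apply \ref{labels}(1) in $\es_\xi$, where the labels of $\xi$ are integers.

(iii)$\Rightarrow$(iv). Lemma \ref{ribbon} gives a pair of defect $0$ in $\es_\xi$ whose characteristic is integral in $\es_\xi$ and has $h_1=\xi$. It is also a characteristic in $\g$, and $\g_{\ZZ,\ZZ}=\te+\es_\xi$. The centre of this algebra contributes equally to both terms of the defect. Hence the pair is wonderful in $\g$.
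\end{proof}

Below, $\es$ runs over the semisimple subalgebras normalized by $\te$, and $P(\es)\supset Q(\es)$ are the weight and root lattices. Put $L(n)=\max\{\operatorname{lcm}(k,l)\mid k,l\in\NN,\ k+l\le n\}$. Choosing coprime $k,l$ nearest to $n/2$, we see that $n^2/4-4\le L(n)\le n^2/4$.

\begin{cor}\label{denom}
A positive integer is the denominator of an eigenvalue of some $\ad h_i$ if and only if it divides the order of the image of some $\gamma\in\Delta$ in some $P(\es)/Q(\es)$. This holds both for arbitrary and for wonderful pairs. The largest denominators are as follows:
\[
\begin{array}{c|c|c|c|c|c|c}
\Sl_n&\mathbf B_r,\mathbf C_r,\mathbf D_r\ (r\ge7)&\mathbf G_2&\mathbf F_4&\mathbf E_6&\mathbf E_7&\mathbf E_8\\ \hline
L(n)&L(r)&3&6&10&15&30
\end{array}
\]
\end{cor}
\begin{proof}
1. Necessity follows from \ref{members}(iii). Conversely, if $m$ divides the order of $\gamma$, then $\gamma(\xi)\equiv1/m\pmod\ZZ$ for some coweight $\xi$ of $\es$. Modulo the coroot lattice of $\es$, we may take each simple component of $\xi$ to be zero or minuscule. Then \ref{members}(ii) holds.

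2. In the classical case, $\es$ splits the coordinates $\eps_i$ into blocks. The image of $\eps_i$ has order $k$ in a block of type $\mathbf A_{k-1}$ on $k$ coordinates $(k\ge1)$, and order at most 2 in a block of type $\mathbf B$, $\mathbf C$ or $\mathbf D$. A root joining two blocks of type $\mathbf A$ and sizes $k,l$ has order $\operatorname{lcm}(k,l)$. This settles $\Sl_n$. In the other series, any remaining root has order at most $2(r-1)$, and $2(r-1)\le L(r)$ for $r\ge7$.

3. In the exceptional case, the values are attained for $\es$ of type $\mathbf A_2$, $\mathbf A_2+\mathbf A_1$, $\mathbf A_4+\mathbf A_1$, $\mathbf A_4+\mathbf A_2$ and $\mathbf A_4+\mathbf A_2+\mathbf A_1$ respectively. In $\mathbf G_2$ take a short root $\gamma$. In the other cases, $\es$ is obtained by deleting one simple root, and we take this root as $\gamma$.

If the exponent of $P(\es)/Q(\es)$ is a product of pairwise coprime prime powers $m_j$, then $\es$ has rank at least $\sum(m_j-1)$. This gives the upper bound for $\mathbf G_2$, $\mathbf F_4$ and $\mathbf E_8$. For $\mathbf E_7$ it leaves the exponents 20 and 30. These require a subsystem of rank 3 orthogonal to $\mathbf A_4$, whereas the roots orthogonal to $\mathbf A_4$ form $\mathbf A_2$. For $\mathbf E_6$ it leaves 12 and 15. These require $\mathbf A_3$ or $\mathbf A_4$ orthogonal to $\mathbf A_2$, whereas the roots orthogonal to $\mathbf A_2$ form $2\mathbf A_2$.
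\end{proof}

\begin{thm}\label{count}
Let $w(\g)$ and $\chi(\g)$ be the numbers of $G$-orbits of wonderful pairs and of characteristics. There is an absolute constant $C$ such that, for every semisimple $\g$ of rank $r$,
\[
2^r\le w(\g)\le\chi(\g)\le C^r .
\]
\end{thm}
\begin{proof}
The first two inequalities follow from \ref{ribbon} and \ref{moduli}(1). Since $\chi$ is finite and multiplicative over simple ideals, it remains to treat a classical simple algebra. Let $m\le r+1$ be the number of coordinates $\eps_i$.

By \eqref{support}, $\hb$ is determined by a maximal linearly independent subset of $\Gamma$, each root carrying one of two labels. Join $i$ and $j$ if this subset contains a root $\pm\eps_i\pm\eps_j$. A connected component with $k$ vertices carries a spanning tree and at most one more root. After sign changes of the coordinates, which are not needed in type $\mathbf A$, the roots of the tree have the form $\pm(\eps_i-\eps_j)$.

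Up to permutations, the component is thus given by a plane rooted tree (at most $4^{k-1}$ choices), a sign and a label on each edge ($4^{k-1}$ choices), and the possible extra labelled root (at most $4k^2+1\le5^k$ choices). There are $2^{m-1}$ sequences of sizes of components. Allowing a factor 2 for odd numbers of sign changes in type $\mathbf D$, we get $\chi(\g)\le160^m$.
\end{proof}

\begin{prob}
Theorem \ref{members} describes $h_1$ and $h_2$ separately. It does not say which relative positions of two such elements give a characteristic. It would also be interesting to know the exact growth rates in Theorem \ref{count}, and the largest number of parameters of nilpotent pairs in each algebra outside the list of Theorem \ref{main}.
\end{prob}

\end{document}
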